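\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hJ}{\hat{J}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Slice links, multi-infections and double point loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a slice link is infected by an $r$--component string link along curves which bound immersed disks, with $c$ double points, in the complement of the slice disks. Cochran, Friedl and Teichner proved that the result is topologically slice if the Milnor invariants of the string link vanish up to length $2c$, and Manchester proved this for length $c+r$. We show that length $c+1$ suffices. More generally, length $2k+l$ suffices if the double point loops are covered by $k$ good subgroups and $l$ further cosets of them, however large $c$ and $r$ may be.
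\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A link in $S^3$ is \emph{slice} if its components bound disjoint locally flat disks in $D^4$. We call it \emph{$G$--slice} if the disks can be chosen so that their complement has fundamental group $G$, and \emph{freely slice} if this holds for a free group $G$. Topological surgery produces slice disks when $G$ is \emph{good} in the sense of \cite{FQ90,FT95a}. Solvable groups and groups of subexponential growth are good \cite{FQ90,FT95a,KQ00}, and Krushkal \cite{Kr26} has recently extended this to all amenable groups. The groups which arise for links usually contain non-abelian free groups, and a proof that such groups are not good has been announced in \cite{Op26}. One therefore looks for geometric conditions under which a link can be sliced regardless of its group.

Freedman and Teichner \cite[Theorem~3.1]{FT95b} found such a condition for Whitehead doubles. It implies that the Whitehead double of an $m$--component link is freely slice if the Milnor $\bar\mu$--invariants of the link vanish up to length $m+1$. (Here and below, ``up to'' is inclusive.) Cha, Kim and Powell \cite{CKP20} extended their result to a class of good boundary links. Cochran, Friedl and Teichner \cite{CFT09} treated multi-infections of arbitrary slice links, and this is the setting of the present paper.

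An \emph{$r$--multi--disk} $\E$ is a disk with $r$ disjoint open subdisks $E_1,\dots,E_r$. Let it be embedded in $S^3$ so that a link $L$ meets it transversely and only in the $E_i$, and put $\eta_i=\partial E_i$. The handlebody $\HH=(\E\sm\bigcup E_i)\times[0,1]\subset S^3\sm L$ is the exterior of a trivial string link. Replace it by the exterior $X_J$ of an $r$--component string link $J$, matching meridians and zero-framed longitudes. The ambient manifold is again $S^3$, and $L$ becomes the \emph{multi-infection} $I=I(L,J,\E)$. We write $\hJ$ for the closure of $J$.

The following assumptions are in force throughout.
\begin{quote}
The link $L$ bounds slice disks $D\subset D^4$, and $G=\pi_1(D^4\sm D)$. The curves $\eta_1,\dots,\eta_r$ bound immersed disks $\delta_1,\dots,\delta_r$ in general position in $D^4\sm D$. These have $c\geq1$ double points, counting both intersections and self-intersections.
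\end{quote}
The main theorem of \cite{CFT09} says that $I$ is slice if the $\bar\mu$--invariants of $\hJ$ vanish up to length $2c$. Manchester \cite{Ma23} reached the same conclusion with $c+r$ in place of $2c$. For the Whitehead double of an $m$--component link both numbers equal $2m$, so neither theorem recovers the bound $m+1$ of Freedman and Teichner. Our first result improves on both and closes this gap.

\begin{theorem}\label{thm:c}
If the $\bar\mu$--invariants of $\hJ$ vanish up to length $c+1$, then $I(L,J,\E)$ is slice, and indeed $G$--slice.
\end{theorem}

In fact the number of double points can be replaced by a measure of how they are distributed in $G$. Since $\pi_1(\HH)\to G$ is trivial, we may use $\HH$ as a base point. Each double point has two \emph{sheets}, and if $\sigma$ is one of them we denote the other by $\sigma'$. The \emph{double point loop} $g_\sigma\in G$ leaves $\HH$ along the disk containing $\sigma$, reaches the double point on $\sigma$, and returns to $\HH$ from $\sigma'$ along the disk containing $\sigma'$. Thus $g_{\sigma'}=g_\sigma^{-1}$. Here is our main theorem.

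\begin{theorem}\label{thm:main}
Let $H_1,\dots,H_k$, $k\geq1$, be good subgroups of $G$. Let $C_1,\dots,C_l$, $l\geq0$, be left cosets, each of one of these subgroups. Suppose that every double point has a sheet $\sigma$ with
\[
g_\sigma\in H_1\cup\dots\cup H_k\cup C_1\cup\dots\cup C_l .
\]
If the $\bar\mu$--invariants of $\hJ$ vanish up to length $2k+l$, then $I(L,J,\E)$ is $G$--slice.
\end{theorem}

Nothing is assumed about the subgroup which the $H_j$ generate together. If the non-trivial double point loops are $g_1^{\pm1},\dots,g_d^{\pm1}$, with $d\geq 1$, we may take $H_1=\langle g_1\rangle$ and the cosets $g_2H_1,\dots,g_dH_1$. So \emph{length $d+1$ suffices}, and this proves Theorem~\ref{thm:c}. (If all the loops are trivial, take $H_1=1$ and $l=0$.) The same method gives conditions which involve only the multiplicities of the indices.

\begin{theorem}\label{thm:r}
Suppose that the fundamental group of each connected component of $\delta_1\cup\dots\cup\delta_r$ has good image in $G$. If $\bar\mu_{\hJ}(i_1\dots i_n)=0$ whenever no index occurs more than twice, then $I(L,J,\E)$ is $G$--slice. If all these images are trivial, it suffices that $\hJ$ be homotopically trivial.
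\end{theorem}

As in \cite{FT95b,CFT09,CKP20,Ma23}, the last step of the proof is the $\pi_1$--null embedding theorem of Freedman and Quinn. We represent the surgery kernel by spheres made from disks for parallel copies of the components of $\hJ$. It is already exploited in \cite{FT95b,CKP20} that some of these disks may be allowed to meet. We color the disks by the points of a $G$--set and separate only disks of different colors. When a color has a non-trivial stabilizer, we must also keep its Whitney disks away from the other colors. This is achieved by Proposition~\ref{prop:moves}, a result on colored links which extends both Milnor's criterion for homotopy triviality \cite{Mi54} and Yasuhara's criterion for self $\Delta$--triviality \cite{Ya09}.

\begin{remark}
We do not determine the optimal length in Theorem~\ref{thm:c}. One half of \cite[Conjecture~1.1]{CFT09} asserts that the Whitehead double of a homotopically essential link is never freely slice. If this is so, then the optimal length for the $G$--slice conclusion is $c$ or $c+1$; see Section~\ref{sec:whitehead}.
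\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:r}}

\subsection{A sliceness criterion in terms of colorings}

A \emph{coloring} of the disks $\delta_i$ consists of a left $G$--set $\Omega$, a \emph{color} $\omega(\sigma)\in\Omega$ for each sheet $\sigma$, and a \emph{weight} $w_a\in\{1,2\}$ for each color $a$ which occurs. Colors of weight $1$ are \emph{light} and colors of weight $2$ are \emph{heavy}. We require:
\begin{enumerate}
\item[(a)] $\omega(\sigma)=g_\sigma\cdot\omega(\sigma')$ for every sheet $\sigma$;
\item[(b)] the stabilizer of each color is good;
\item[(c)] if $\omega(\sigma)$ has non-trivial stabilizer, then $\omega(\sigma)$ or $\omega(\sigma')$ is heavy.
\end{enumerate}
A finite sequence of colored objects, with repetitions allowed, is \emph{admissible} if it has at most $w_a$ entries of color $a$, for every $a$. Let $i(\sigma)$ be the index of the disk which contains the sheet $\sigma$.

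\begin{theorem}\label{thm:color}
Suppose that $\hJ$ has vanishing linking numbers and that, for some coloring,
\[
\bar\mu_{\hJ}\big(i(\sigma_1)\dots i(\sigma_n)\big)=0
\]
for all admissible sequences of sheets $\sigma_1,\dots,\sigma_n$. Then $I(L,J,\E)$ is $G$--slice.
\end{theorem}

We first deduce the theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega=G/H_1\amalg\dots\amalg G/H_k$. At each double point choose a sheet $\sigma$ and an index $j$ such that $g_\sigma H_j$ is $H_j$ or one of the given cosets of $H_j$. Put $\omega(\sigma')=H_j$ and $\omega(\sigma)=g_\sigma H_j$. Make $H_1,\dots,H_k$ heavy and all other colors light. This is a coloring, and admissible sequences have length at most $2k+l$. The linking numbers of $\hJ$ vanish because $2k+l\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
Consider the graph whose vertices are the $\delta_i$ and whose edges are the double points. In each component choose a root and a spanning tree. Define $a_i\in G$ by $a_i=1$ at the root and $a_{i(\sigma)}=g_\sigma a_{i(\sigma')}$ along the tree. The elements $a_{i(\sigma)}^{-1}g_\sigma a_{i(\sigma')}$ generate the image $H$ of the fundamental group of the corresponding component of $\bigcup\delta_i$. Give all sheets on $\delta_i$ the color $a_iH\in G/H$, with weight $1$ if $H$ is trivial and weight $2$ otherwise. Let $\Omega$ be the disjoint union of the sets $G/H$, one for each component. This is a coloring. An admissible sequence has at most two entries on each $\delta_i$, and at most one if $H$ is trivial.
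\end{proof}

The rest of this section proves Theorem~\ref{thm:color}. We may assume that the signed count of self-intersections of each $\delta_i$ is zero. Indeed, if it is not, add local kinks. Their double point loops are trivial, and we give both of their sheets the color of a sheet of an old self-intersection of $\delta_i$, choosing a heavy color if there is one. Conditions (a)--(c) and the hypothesis on $\hJ$ are preserved. Since $\delta_i$ lies in $D^4$, its normal framing now restricts to the zero framing of $\eta_i$. Let $n$ be the new number of double points.

\subsection{A 4--manifold bounded by the zero surgery}

Let $M_L$ and $M_I$ be the results of zero-framed surgery on $L$ and $I$, and let $m$ be the number of components of $L$. By \cite[Proposition~2.1]{CFT09} and its proof, a compact $4$--manifold $W'$ is the exterior of slice disks for $I$ provided that
\begin{equation}\label{eq:criterion}
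\begin{gathered}
\partial W'=M_I,\qquad H_1(W')\cong\Z^m,\qquad H_2(W')=0,\\
\pi_1(W')\text{ is normally generated by the meridians of }I.
\end{gathered}
\end{equation}

Let $\Lambda$ be the link which has one component $\Lambda_\sigma$ for each sheet $\sigma$, namely a zero-framed parallel copy of $\hJ_{i(\sigma)}$.

\begin{lemma}\label{lem:N}
There is a compact oriented $4$--manifold $N=W_0\cup_{\HH'}Z$, where $Z$ is a $4$--ball and $\HH'\subset\partial Z$ is a handlebody containing $\Lambda$, with the following properties.
\begin{enumerate}
\item $\partial N=M_I$ and $H_2(N)\cong\Z^{2n}$. Moreover $\pi_1(N)\cong G$, and this group is normally generated by the meridians of $I$.
\item Each $\Lambda_\sigma$ bounds an embedded disk $P_\sigma\subset W_0$ which induces the zero framing. The disks $P_\sigma$ and $P_{\sigma'}$ meet transversely in one point, and there are no other intersections.
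\item The loop which leaves $Z$ along $P_\sigma$ and returns along $P_{\sigma'}$ represents $g_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the exterior of $D$, so that $\partial W=M_L$ and $H_2(W)=0$. Remove a small ball around each double point. The two sheets meet its boundary in a Hopf link. Glue in a punctured $S^2\times S^2$, viewed as the plumbing of two copies of $S^2\times D^2$, in such a way that the Hopf link bounds two disjoint fiber disks, one in each copy. The fiber disks induce the zero framings on the Hopf link, as the old sheets did. We obtain disjoint embedded disks $\delta_i'$ in $W^\#=W\#n(S^2\times S^2)$ which induce the zero framings on the $\eta_i$. For each sheet $\sigma$ we also have a framed embedded sphere which meets $\bigcup\delta_i'$ in a single point, on the fiber disk that replaces $\sigma$. The spheres for $\sigma$ and $\sigma'$ meet once.

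Push the $\eta_i$ into the interior of $\HH$, and let $Q$ be a regular neighborhood of $\HH\cup\bigcup\delta_i'$ in $W^\#$. It is obtained from $\HH\times[0,1]$ by attaching $2$--handles which cancel the $1$--handles, so it is a $4$--ball. We have $\partial Q=\HH\cup\HH'$, where $\HH'$ is the result of zero surgery on the $\eta_i$ in $\HH$. This is the handlebody in which the curves $\eta_i\subset\partial\HH$ bound disks. As a filling of $\partial\HH$ it agrees with the closure of $S^3\sm\HH$, and hence $X_J\cup\HH'=S^3$. Let $Z$ be a $4$--ball bounded by this sphere, let $W_0$ be the closure of $W^\#\sm Q$, and put $N=W_0\cup_{\HH'}Z$.

Then $\partial N=(M_L\sm\HH)\cup X_J=M_I$. Both $N$ and $W^\#$ are homotopy equivalent, relative to $W_0$, to the union of $W_0$ with the cone on $\HH'$. Meridians of $L$ chosen away from $\E\times[0,1]$ are meridians of $I$. This proves (1).

Let $P_\sigma$ be the part in $W_0$ of the sphere for $\sigma$. Its boundary is a parallel copy, in the product framing, of the belt circle of the $i(\sigma)$--th $2$--handle of $Q$. The $i$--th belt circle is a meridian of $\eta_i$. The compressing disk of $\HH$ dual to $\eta_i$ gives an annulus in $\HH'$ from this circle to the $i$--th longitude on $\partial\HH=\partial X_J$. These annuli are disjoint, and parallel belt circles correspond to parallel longitudes. So the belt circles form the zero-framed link $\hJ$ in $\partial Z$, which proves (2). Statement (3) holds because $Q$, $Z$ and the punctured copies of $S^2\times S^2$ are simply connected.
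\end{proof}

\subsection{Conclusion of the proof}

We need three more ingredients. By \emph{algebraically trivial pairs} in a $4$--manifold $M$ we mean framed immersed spheres $A_p,B_p$, with a distinguished point in each $A_p\cap B_p$, such that all other intersections and self-intersections cancel algebraically over $\Z[\pi_1(M)]$. The pairs are \emph{$\pi_1$--null} if every loop in their union is null-homotopic in $M$.

\begin{theorem}[{Freedman and Quinn \cite[Theorem~6.1]{FQ90}}]\label{thm:FQ}
Given $\pi_1$--null algebraically trivial pairs in a compact $4$--manifold $M$, there is an $s$--cobordism rel boundary from $M$ to a manifold in which the spheres are represented by framed embedded spheres meeting only in the distinguished points.
\end{theorem}

The second ingredient converts good fundamental group images into trivial ones. We write $\lambda$ and $\mu$ for intersection and self-intersection numbers.

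\begin{lemma}\label{lem:good}
Let $U$ be a connected open subset of the interior of $N$ such that $\pi_1(U)$ has good image in $\pi_1(N)$. Let $A_p,B_p$ be finitely many framed immersed spheres in $U$ with
\[
\lambda(B_p,B_q)=0,\qquad \mu(B_p)=0,\qquad \lambda(A_p,B_q)=\delta_{pq}
\]
over $\Z[\pi_1(U)]$. Then $U$ contains the same number of algebraically trivial pairs which are $\pi_1$--null in $N$.
\end{lemma}

The third ingredient is $3$--dimensional. Consider a link whose components are colored, each color being light or heavy. A \emph{$\Delta$--move} \cite{Mat87,MN89} replaces three trivial strands in a ball by the Borromean string link, or conversely. A \emph{colored move} is either a crossing change between two strands of the same light color, or a $\Delta$--move on three strands of the same heavy color.

\begin{proposition}\label{prop:moves}
If the $\bar\mu$--invariants of a colored link vanish for all admissible sequences of components, then colored moves and isotopies turn it into a trivial link.
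\end{proposition}

Lemma~\ref{lem:good} is proved in Section~\ref{sec:good} and Proposition~\ref{prop:moves} in Section~\ref{sec:moves}.

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Give $\Lambda_\sigma$ the color $\omega(\sigma)$. By Milnor's theorem on parallel copies \cite[Theorem~7]{Mi57}, we have $\bar\mu_\Lambda(\sigma_1\dots\sigma_j)=\bar\mu_{\hJ}(i(\sigma_1)\dots i(\sigma_j))$. Hence Proposition~\ref{prop:moves} applies to $\Lambda$. A $\Delta$--move can be carried out inside its ball by two crossing changes of opposite sign between the same two strands. The trace of the moves, capped off by disjoint disks for the trivial link, therefore consists of immersed disks $\Delta_\sigma\subset Z$ bounded by the $\Lambda_\sigma$, and disks of different colors are disjoint. The double points of a heavy color come in cancelling pairs, each pair lying in a $4$--ball which meets no other color. These $4$--balls are disjoint, since the moves happen at different times. Add local kinks to the light disks so that each has signed self-intersection count zero.

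For each color $a$, take the union of its disks and its $4$--balls, make this union connected by adding arcs, and let $V_a$ be a thin open neighborhood of the result in $Z$. We can choose the $V_a$ pairwise disjoint. If $a$ is heavy, the intersection and self-intersection numbers of its disks vanish over $\Z[\pi_1(V_a)]$.

The spheres $S_\sigma=P_\sigma\cup\Delta_\sigma$ are framed. The $n$ pairs $S_\sigma,S_{\sigma'}$ are algebraically trivial in $N$, because $Z$ is simply connected and all linking numbers of $\Lambda$ vanish. Form an open subset of $N$ by adding to $\bigcup V_a$ thin neighborhoods of the sets $P_\sigma\cup P_{\sigma'}$, and let $U$ be one of its components. By Lemma~\ref{lem:N}(3), a loop in $U$ based in $V_a$ represents a product $g_{\sigma_1}\cdots g_{\sigma_j}$ in which
\[
\omega(\sigma_1)=a,\qquad \omega(\sigma_i')=\omega(\sigma_{i+1})\ \text{ for }i<j,\qquad \omega(\sigma_j')=a .
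\]
By (a) this product fixes $a$. So the image of $\pi_1(U)$ in $G$ lies in the stabilizer of $a$. Also by (a), all colors occurring in $U$ belong to one orbit.

If this orbit is free, the pairs in $U$ are already $\pi_1$--null. Otherwise, by (c), each pair in $U$ contains a sphere of heavy color. Call that sphere $B_p$ and the other one $A_p$. Apart from its distinguished point, $B_p$ meets only spheres of its own color $b$, and these intersections cancel over $\Z[\pi_1(V_b)]$. With suitable whiskers and orientations, the intersection hypotheses of Lemma~\ref{lem:good} therefore hold. Subgroups of good groups are good, so by (b) the lemma applies, and we replace the pairs in $U$ by $\pi_1$--null ones.

The components $U$ are disjoint, so $N$ now contains $n$ algebraically trivial pairs whose union is $\pi_1$--null. By Theorem~\ref{thm:FQ}, $N$ is $s$--cobordant rel boundary to $W'\#n(S^2\times S^2)$ for some $W'$. Lemma~\ref{lem:N}(1) shows that $\pi_1(W')\cong G$ and that $W'$ satisfies \eqref{eq:criterion}. Hence $I$ is $G$--slice.
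\end{proof}

\subsection{Using the proof of the sphere embedding theorem}\label{sec:good}

Recall that a group $H$ is good if the following holds \cite{FT95a,BKKPR21}. For every disk-like capped grope of height $1.5$, and every homomorphism from its fundamental group to $H$, the thickened grope contains an immersed disk with the same framed boundary whose double point loops map to $1\in H$. Lemma~\ref{lem:good} follows by running the proof of the sphere embedding theorem \cite[Corollary~5.1B]{FQ90}, \cite[Section~20.3]{BKKPR21} inside $U$, and stopping once goodness has been used. We list the steps.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
By tubing, replace $A_p$ with
\[
A_p-\mu(A_p)B_p-\sum_{q>p}\lambda(A_p,A_q)B_q .
\]
The pairs are then algebraically trivial in $U$. Let $X$ be their union. Parallel copies of the $B_p$ and $A_p$ are framed algebraic duals for the $A_p$ and $B_p$. By the geometric Casson lemma they become geometric duals after a regular homotopy. In particular $\pi_1(U\sm X)\cong\pi_1(U)$.

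Pair the undistinguished double points of $X$ by framed Whitney disks with disjointly embedded boundaries, and tube their interiors off $X$ using the duals. For each Whitney disk take a Clifford torus at one of its two double points, cap it by meridional disks tubed into the duals, and contract. This gives framed spheres in $U\sm X$ which are algebraically dual to the Whitney disks and on which $\lambda$ and $\mu$ vanish.

Thus the Whitney disks satisfy, in the exterior of $X$ in $U$, all hypotheses of the disk embedding theorem except the one on the fundamental group. The first part of the proof of that theorem does not use this hypothesis. It replaces the disks by capped gropes of height two with the same framed boundaries, whose only intersections are among caps; see \cite[pp.~86--87]{FQ90} and \cite[Section~1.2]{PRT25}. Raise the height to three \cite[Section~2.7]{FQ90}. Then contract the top stages one grope at a time, each time pushing the caps of the later gropes off the contraction \cite[Section~2.3]{FQ90}. We obtain pairwise disjoint capped gropes of height two.

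The image of $\pi_1(U)$ in $\pi_1(N)$ is good, so each grope contains a framed immersed Whitney disk whose double point loops are trivial in $\pi_1(N)$. These disks are pairwise disjoint and their interiors miss $X$. Perform the Whitney moves. All undistinguished double points disappear. The only new ones are self-intersections of the spheres that were moved, and their loops are trivial in $\pi_1(N)$. The moves are regular homotopies, so the pairs remain algebraically trivial. Different pairs are now disjoint and $A_p\cap B_p$ is one point. Hence the pairs are $\pi_1$--null in $N$.
\end{proof}

\section{Proof of Proposition~\ref{prop:moves}}\label{sec:moves}

\subsection{Colored moves}

\begin{lemma}\label{lem:invariance}
Colored moves preserve the $\bar\mu$--invariants of admissible sequences.
\end{lemma}

\begin{proof}
Fix an admissible sequence. A move involving a component which does not occur in the sequence leaves the sublink of the components which do occur unchanged. So suppose that all strands of the move lie on components which occur.

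A self-crossing change of a component which occurs only once preserves the invariant. To see this, replace repeated components by parallel copies and use homotopy invariance \cite[Theorems~7 and~8]{Mi57}. This covers light moves. It also covers a heavy move involving two components. Each of them occurs once, two of the three strands lie on the same component, and the move can be carried out by crossing changes between these two strands. The remaining case is a $\Delta$--move on a single component. Such moves preserve all invariants in which no index occurs more than twice, by a theorem of Fleming and Yasuhara \cite{FY09}.
\end{proof}

Let $T$ be an oriented $1$--manifold in an oriented $3$--manifold $Y$, consisting of arcs and null-homotopic circles with whiskers. Each crossing change in a generic homotopy of $T$ rel boundary has a sign and an element of $\pi_1(Y)$. For a self-crossing this element is defined up to inversion. The next lemma is the equivariant form of a theorem of Matveev and Murakami--Nakanishi \cite{Mat87,MN89}; compare \cite{GK03}.

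\begin{lemma}\label{lem:delta}
Suppose that the crossing changes of a homotopy from $T$ to $T'$, apart from self-crossings with trivial group element, can be arranged in pairs having the same components, the same group element and opposite signs. Then $T$ and $T'$ are related by $\Delta$--moves and isotopies in $Y$.
\end{lemma}

\begin{proof}
We obtain $T'$ from $T$ by adding clasps along disjoint framed arcs, one for each crossing change, with the same signs and group elements. By the clasper calculus of \cite[Section~4]{Ha00}, the following operations change the result only by $\Delta$--moves: passing an arc through $T$ or through an arc, sliding one end of an arc past another along $T$, and adding a full twist to an arc. So, up to $\Delta$--moves, each clasp matters only through its sign and the homotopy class of its arc. Paired clasps can therefore be made parallel, and then they cancel. The remaining clasps can be shrunk so that they tie local knots, and $\Delta$--moves undo local knots \cite{MN89}.
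\end{proof}

A pure braid is \emph{Brunnian} if deleting any one strand makes it trivial.

\begin{lemma}\label{lem:brunnian}
Suppose that a ball meets a colored link in a trivial braid with exactly $w_a+1$ strands of color $a$. Then replacing this braid by a Brunnian pure braid can be achieved by colored moves.
\end{lemma}

\begin{proof}
Let $s_0,\dots,s_{w_a}$ be the strands of color $a$, and let $y_i$ be a meridian of $s_i$. Deleting $s_0$ makes the braid trivial. So we may assume that the other strands are straight and that $s_0$ follows a word $v$ in the free group on their meridians. Deleting $s_1$ kills $v$, so $v=\prod_j h_jy_1^{\epsilon_j}h_j^{-1}$ with $\epsilon_j=\pm1$. Each factor is produced by one crossing change between $s_0$ and $s_1$. This proves the lemma if $a$ is light.

If $a$ is heavy, let $Y$ be the complement in the ball of the strands of the other colors. The $j$--th crossing change has sign $\epsilon_j$, up to a common sign, and its group element is the image $[h_j]$ of $h_j$ in $\pi_1(Y)$. Deleting $s_2$ also kills $v$, so $v$ is trivial in $\langle y_1\rangle*\pi_1(Y)$. The normal closure of $y_1$ in this group has abelianization $\Z[\pi_1(Y)]$, and therefore $\sum\epsilon_j[h_j]=0$. Now apply Lemma~\ref{lem:delta} to $s_0\cup s_1\cup s_2\subset Y$.
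\end{proof}

\subsection{The Magnus expansion}

Let $F$ be a free group on finitely many colored generators. Let $F_a$ be the normal closure of the generators of color $a$. Let $\fm_a\subset\Z[F]$ be the two-sided ideal generated by the elements $x-1$, where $x$ is a generator of color $a$. Then $\fm=\sum\fm_a$ is the augmentation ideal. Writing $\gamma_j$ for the lower central series, put
\[
\fq=\sum_a\fm_a^{\,w_a+1},\qquad R=\prod_a\gamma_{w_a+1}(F_a).
\]
The ideal $\fq$ is invariant under the involution $\bar g=g^{-1}$. It contains $\fm^d$ for $d>\sum w_a$, and $R\subset1+\fq$.

A \emph{monomial} is a product $(x_1-1)\cdots(x_d-1)$, where $x_1,\dots,x_d$ is any sequence of generators. It is admissible if this sequence is. The monomials of degree less than $d$ form a basis of $\Z[F]/\fm^d$, with coefficients given by the Magnus expansion, and the image of $\fq$ is spanned by the inadmissible ones. Hence \emph{an element of $\Z[F]$ lies in $\fq$ if and only if its Magnus expansion contains no admissible monomial}.

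Part (1) of the next lemma is a colored form of a known property of reduced free groups; compare \cite{Mi54,AMY}.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item If $g\in F$ and $g-1\in\fq$, then $g\in R$.
\item Suppose that all colors are heavy. If $\nu\in\fm$ and $\nu+\bar\nu\in\fq$, then $\nu+\bar\nu=u+\bar u$ for some $u\in\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An iterated commutator of generators lies in $R$ if its sequence of entries is inadmissible. In particular $\gamma_d(F)\subset R$ for large $d$. Suppose that $g\notin R$, and choose $d$ maximal with $g\in\gamma_d(F)R$. Modulo $\gamma_{d+1}(F)R$, the element $g$ is a product of powers of distinct admissible basic commutators of length $d$, and not all exponents are zero. The degree $d$ part of the Magnus expansion of this product is non-zero \cite[Chapter~5]{MKS66} and consists of admissible monomials. This contradicts $g-1\in\fq$.

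(2) Let $p^*$ denote the reverse of a monomial $p$, so that $\bar p$ has leading term $\pm p^*$. Let $\mathcal B$ consist of
\begin{itemize}
\item one monomial from each pair $\{p,p^*\}$ with $p\neq p^*$, and
\item all elements $p(1-x)\bar p$, where $x$ is a generator and $p$ is a monomial, possibly empty.
\end{itemize}
For $b=p$ of the first kind, $b+\bar b$ has leading term $p\pm p^*$. For $b$ of the second kind, $b$ has leading term $\pm p(x-1)p^*$, while
\[
b+\bar b=p(1-x)(1-x^{-1})\bar p
\]
has leading term $\pm p(x-1)^2p^*$. So every monomial of positive degree is, up to sign, the leading term of some $b$, $\bar b$ or $b+\bar b$. It follows that the elements $b$ and $\bar b$ span $\fm$ modulo any power of $\fm$, and hence modulo $\fq$. Expanding $\nu$ in this way gives a finite sum
\[
\nu+\bar\nu=u+\bar u+\sum_{b\in\mathcal B\sm\fq}n_b\,(b+\bar b),\qquad u\in\fq,\quad n_b\in\Z .
\]

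For $b\notin\fq$, the leading term of $b+\bar b$ consists of admissible monomials. This is clear for the first kind. For the second kind, each color occurs an even number of times in $p(x-1)^2p^*$. If a color $a$ occurred more than twice, it would occur at least four times, and then $b\in\fm_a^3\subset\fq$. Moreover the leading terms of $b+\bar b$ for distinct $b$ have no monomial in common. If some $n_b$ were non-zero, the lowest degree part of the last sum would therefore contain an admissible monomial. But that sum lies in $\fq$. So all $n_b$ vanish.
\end{proof}

\subsection{The induction}

Order the colors so that the heavy ones come first. We induct on their number, starting with the empty link. Write the link as $T'\cup T$, where $T$ consists of the components of the last color. By induction, colored moves and isotopies make $T'$ trivial. The ball of each move is a neighborhood of a tree, so it can be chosen to miss $T$, and the isotopies carry $T$ along. By Lemma~\ref{lem:invariance} we may thus assume that $T'$ is trivial. Put $Y=S^3\sm T'$. Then $F=\pi_1(Y)$ is free on colored meridians.

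\smallskip\noindent
\emph{Step 1: making the components of $T$ null-homotopic in $Y$.}
Let $K$ be a component of $T$, representing $g\in F$. The admissible Magnus coefficients of $g-1$ are $\bar\mu$--invariants of admissible sequences ending in $K$. They have no indeterminacy, since subsequences of admissible sequences are admissible. So $g-1\in\fq$, and $g\in R$ by Lemma~\ref{lem:algebra}(1). Thus $g$ is a product of elements
\[
[\alpha_0,\alpha_1]^{\pm1}\quad(a\text{ light}),\qquad [\alpha_0,[\alpha_1,\alpha_2]]^{\pm1}\quad(a\text{ heavy}),
\]
where in each factor the $\alpha_i$ are conjugates of meridians of a single color $a$.

Given such a factor, take a small ball meeting $K$ in a strand $t$. Pull strands $s_0,\dots,s_{w_a}$ of color $a$ into the ball, along paths chosen so that their meridians $y_i$ represent the $\alpha_i$. Insert the pure braid in which the $s_i$ are straight and $t$ follows the corresponding commutator of the $y_i$, or its inverse. This braid is Brunnian, so its insertion is achieved by colored moves, by Lemma~\ref{lem:brunnian}. It leaves the other components unchanged and multiplies $g$ by the factor or its inverse. Repeating this, we make every component of $T$ null-homotopic in $Y$.

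If the last color is light, crossing changes of $T$ in $Y$ now turn $T$ into a trivial link in a ball, and we are done. From now on we assume that it is heavy. Then all colors are heavy.

\smallskip\noindent
\emph{Step 2: the equivariant linking numbers lie in $\fq$.}
Choose whiskers for the components of $T$. For components $K\neq K'$ let $\ell(K,K')\in\Z[F]$ be their equivariant linking number, computed in the universal cover of $Y$. Let $\ell(K,K)$ be that of $K$ with its zero-framed parallel. A crossing change with sign $\epsilon$ and group element $g$ alters $\ell(K,K')$ by $\epsilon g$ if it is between $K$ and $K'$, and alters $\ell(K,K)$ by $\epsilon(g+g^{-1}-2)$ if it is a self-crossing of $K$. In particular $\ell(K,K)=\nu+\bar\nu$ for some $\nu\in\fm$.

We claim that all these numbers lie in $\fq$. Let $K'$ be either another component of $T$ or the zero-framed parallel of $K$, and consider the auxiliary link $T'\cup K\cup K'$. Its invariants vanish for all sequences which are admissible on $T'$ and contain each of $K$ and $K'$ at most once. This holds because the last color is heavy, using \cite[Theorem~7]{Mi57} if $K'$ is the parallel. Turn $K$ into a small unknot by self-crossing changes away from $K'$ and by ambient isotopies of $Y$. This changes neither these invariants nor $\ell(K',K)$. Now $T'\cup K$ is a trivial link with group $F*\langle z\rangle$, and $K'$ represents an element
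\[
\prod_j g_jz^{\epsilon_j}g_j^{-1},\qquad g_j\in F,\quad \sum_j\epsilon_jg_j=\ell(K',K).
\]
For a monomial $p$ of $\Z[F]$, the coefficient of $p\,(z-1)$ in the Magnus expansion of this element equals the coefficient of $p$ in $\ell(K',K)$. It vanishes when $p$ is admissible, which proves the claim.

\smallskip\noindent
\emph{Step 3: making the equivariant linking numbers zero.}
As an abelian group, $\fq$ is generated by the elements
\[
u=g(\alpha_0-1)(\alpha_1-1)(\alpha_2-1),
\]
where $g\in F$ and the $\alpha_i$ are conjugates of meridians of a single color $a$. Let $K,K'$ be components of $T$, possibly equal. Pull strands $t\subset K$, $t'\subset K'$ and strands $s_0,s_1,s_2$ of color $a$ into a ball. Let $z$ and $y_i$ be the meridians of $t'$ and $s_i$. Insert the pure braid in which $t$ follows the word
\[
[y_0,[y_1,[y_2,z]]]^{\pm1}
\]
and the other strands are straight. It is Brunnian, so its insertion is again achieved by colored moves.

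The word is a product of conjugates $h_jz^{\epsilon_j}h_j^{-1}$, where the $h_j$ are words in the $y_i$ and $\sum\epsilon_jh_j=\pm(y_0-1)(y_1-1)(y_2-1)$. So the insertion can also be viewed as a homotopy of $T$ in $Y$, with one crossing change between $t$ and $t'$ for each factor. The paths along which the strands are pulled in are arbitrary. We can therefore arrange that $\ell(K,K')$ changes by $\pm u$ if $K\neq K'$, and by $\pm(u+\bar u)$ if $K=K'$. The linking numbers of all other pairs are unchanged. By Step~2, and by Lemma~\ref{lem:algebra}(2) in the case $K=K'$, finitely many insertions make all equivariant linking numbers zero.

\smallskip\noindent
\emph{Step 4: trivializing $T$.}
Choose a generic homotopy in $Y$ from $T$ to a trivial link in a ball. The equivariant linking numbers vanish at both ends, and $F$ has no elements of order two. By the formulas in Step~2, the crossing changes can be paired as in Lemma~\ref{lem:delta}. So $\Delta$--moves on $T$ in $Y$ make $T'\cup T$ trivial. This completes the proof of Proposition~\ref{prop:moves}. \qed

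\section{Examples}

\subsection{Whitehead doubles}\label{sec:whitehead}

Let $L$ be the trivial $m$--component link with its standard slice disks, so that $G$ is free on meridians $x_1,\dots,x_m$. Let $\eta_i$ be a Whitehead curve around $L_i$. It bounds a disk with one double point, whose loop is $x_i^{\pm1}$, and for the evident multi--disk the link $I$ is the Whitehead double of $\hJ$ \cite[Section~1]{CFT09}. Here $c=m$, and Theorem~\ref{thm:c} gives the bound $m+1$ of Freedman and Teichner.

Theorem~\ref{thm:color} gives their precise hypothesis as well. Take $\Omega=G$, color the two sheets on $\delta_i$ by $1$ and $x_i$, and make all colors light. An admissible sequence then consists of distinct indices and at most one further index. This is the condition that $\hJ$ be homotopically trivial$^+$ \cite[Theorem~3.1]{FT95b}.

For each $c\geq2$ there is a homotopically essential $c$--component link whose $\bar\mu$--invariants vanish up to length $c-1$, for instance an iterated Bing double of the Hopf link. If Theorem~\ref{thm:c} held with $c-1$ in place of $c+1$, the Whitehead double of this link would be freely slice. This justifies the remark in the introduction.

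\subsection{Many double points with few loops}

Let $L$ again be trivial, with components in disjoint balls $B_1,\dots,B_m$. In each $B_j$ choose a multi--disk whose curves are any number of small Whitehead curves around $L_j$. Join these multi--disks by bands to a base disk outside the balls, with the $j$--th band entering only $B_j$, and only once. Call the result $\E$, and let $r$ be the total number of curves. For the evident choices, $I$ is an $m$--component link obtained from the Whitehead double of $\hJ$ by band sums.

Every double point loop is one of $x_1^{\pm1},\dots,x_m^{\pm1}$. By Theorem~\ref{thm:main}, \emph{the link $I$ is freely slice if the $\bar\mu$--invariants of $\hJ$ vanish up to length $m+1$, for every $r$.} On the other hand $\pi_2(D^4\sm D)=0$, so every disk for $\eta_i$ has non-zero reduced self-intersection number. Hence $c\geq r$, and the bounds of \cite{CFT09} and \cite{Ma23} are both at least $2r$. For $m=2$ we need only the linking numbers and triple linking numbers of $\hJ$ to vanish. In particular $\hJ$ may be a homotopically essential Brunnian link with four or more components.

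\subsection{Arbitrarily many loops}

Finally let $L$ be a split union of knots $L_j\subset B_j$, $j=1,\dots,m$, which bound slice disks with good groups $G_j$. For example, $L_j$ may be any knot with Alexander polynomial one, with $G_j=\Z$ \cite[Theorem~11.7B]{FQ90}. In each $B_j$ take any multi--disk whose curves are trivial in $G_j$; when $G_j=\Z$ this just means that they have linking number zero with $L_j$. Join the multi--disks as above. Then $G=G_1*\dots*G_m$, and the disks $\delta_i$ can be chosen so that each double point loop lies in one of the factors. Theorem~\ref{thm:main}, with $k=m$ and $l=0$, shows that $I$ is slice if the $\bar\mu$--invariants of $\hJ$ vanish up to length $2m$. There is no restriction on the number of curves, of double points, or of distinct double point loops.

\end{document}
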